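\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\newcommand{\E}{\mathbb E}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Non-intersecting squared Bessel paths with arbitrary starting and ending points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$ non-intersecting squared Bessel paths with a real parameter $\al>-1$, which may grow linearly with $n$. Of the starting and ending points we assume only that their empirical measures converge weakly. We prove that at every intermediate time the mean density converges uniformly away from the origin, and that the sine kernel appears wherever the limiting density is positive. For fixed $\al$, the lowest paths either converge to the Bessel point process or leave the hard edge on the scale $n^{-2}$. For one starting and one ending point, this extends the theorem of Delvaux, Kuijlaars, Rom\'an and Zhang to all critical cases. The proof writes the positions of the paths as a mixture of multiple Laguerre ensembles and analyzes these uniformly in their exponents.
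\end{abstract}

\section{Introduction}

The squared Bessel process of parameter $\al>-1$ is the diffusion on $[0,\infty)$ with transition density
\[
p_s^\al(x,y)=\frac1{2s}\Big(\frac yx\Big)^{\al/2}e^{-\frac{x+y}{2s}}I_\al\Big(\frac{\sqrt{xy}}s\Big).
\]
Take $n$ independent copies that start at $a_1<\dots<a_n$, end at $b_1<\dots<b_n$ at time $1/(2n)$, and are conditioned not to meet. Let $0<t<1$. By the Karlin--McGregor formula \cite{KM}, their positions $x_1<\dots<x_n$ at time $t/(2n)$ have a density proportional to
\begin{equation}\label{model}
\det\big[p^\al_{t/(2n)}(a_i,x_j)\big]_{i,j=1}^n\,
\det\big[p^\al_{(1-t)/(2n)}(x_j,b_i)\big]_{i,j=1}^n .
\end{equation}
This law extends by continuity to all $0\le a_1\le\dots\le a_n$ and $0\le b_1\le\dots\le b_n$. It is a determinantal point process, and we write $K_n$ for its correlation kernel.

Pointwise asymptotics of $K_n$ are known when all $a_j$ equal $a$, all $b_j$ equal $b$, and $\al$ is fixed. Kuijlaars, Mart\'inez-Finkelshtein and Wielonsky \cite{KMW1,KMW2} treated $b=0$. For $a,b>0$, Delvaux, Kuijlaars, Rom\'an and Zhang \cite{DKRZ} found the limit of $K_n(x,x)/n$ from a $4\times4$ Riemann--Hilbert problem. Their theorem covers three generic cases, and they expected it to hold in the three critical cases as well. Delvaux \cite{Del} then obtained the local kernel at the point where the paths touch the origin when $ab=1/4$. Delvaux and Vet\H o \cite{DV} obtained its multi-time version for integer $\al$.

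For general starting and ending points, Guionnet and Huang \cite{GH} proved large deviation results for the Dyson Bessel process and for rectangular spherical integrals. These concern the weak topology and do not give pointwise or local limits. For Brownian bridges with general data, the limit shape was studied in \cite{Gui}. In that model, Airy statistics \cite{Hua} and sine statistics \cite{AH} were proved under regularity assumptions on the limit shape and quantitative assumptions on the data.

Our purpose is to obtain the pointwise limit of the density in \eqref{model}, together with the bulk and hard edge statistics, with no condition of genericity, regularity or boundedness on the starting and ending points.

\section{Statement of results}

The parameter $\al>-1$ and the points $a_j,b_j\ge0$ may depend on $n$. We assume throughout that, as $n\to\infty$,
\begin{equation}\label{hyp}
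\frac\al n\to\kappa\in[0,\infty),\qquad
\frac1n\sum_j\delta_{a_j}\to\mu_a,\qquad
\frac1n\sum_j\delta_{b_j}\to\mu_b ,
\end{equation}
where $\mu_a,\mu_b$ are arbitrary probability measures on $[0,\infty)$ and the convergence is weak.

\subsection{Limiting mean distribution}

\begin{thm}\label{main}
Assume \eqref{hyp} and let $0<t<1$. There is a probability density $\rho$ on $(0,\infty)$, depending only on $\mu_a,\mu_b,\kappa,t$, such that
\begin{equation}\label{mainlimit}
\lim_{n\to\infty}\ \sup_{x\ge\delta}\ \sqrt x\,\Big|\frac1nK_n(x,x)-\rho(x)\Big|=0
\qquad\text{for every }\delta>0 .
\end{equation}
Also $K_n(x,x)/n\to\rho(x)$ in $L^1(0,\infty)$. The function $\rho$ is locally H\"older continuous with exponent $1/3$, is real analytic where it is positive, and satisfies $\rho(x)\le1/(\pi\sqrt{t(1-t)x})$.
\end{thm}

If $\mu_a$ and $\mu_b$ have compact support, then $\rho$ is given by the unique minimizer of the functional \eqref{J} below, in the variable $r=\sqrt{x/(t(1-t))}$. In general it is a limit of such densities.

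\subsection{The vector equilibrium problem}

Let $a,b>0$, and write $I(\nu,\nu')=-\iint\log|x-y|\,d\nu(x)d\nu'(y)$ and $I(\nu)=I(\nu,\nu)$. The problem of \cite{DKRZ} is to minimize
\begin{equation}\label{energy}
E=\sum_{j=1}^3I(\nu_j)-I(\nu_1,\nu_2)-I(\nu_2,\nu_3)
+\int\Big(\frac x{t(1-t)}-\frac{2\sqrt{ax}}t-\frac{2\sqrt{bx}}{1-t}\Big)d\nu_2(x).
\end{equation}
Here $\nu_2$ is a probability measure on $[0,\infty)$. The measures $\nu_1,\nu_3$ live on $(-\infty,0]$, have mass $1/2$, and have densities at most $\frac{\sqrt a}{\pi t}|x|^{-1/2}$ and $\frac{\sqrt b}{\pi(1-t)}|x|^{-1/2}$, respectively. There is a unique minimizer $(\mu_1,\mu_2,\mu_3)$, and $\mu_2$ has compact support and a density that is continuous on $(0,\infty)$ \cite[Theorem 2.1]{DKRZ}.

\begin{cor}\label{cor}
Let $a,b>0$ and $0<t<1$ be arbitrary. If \eqref{hyp} holds with $\mu_a=\delta_a$, $\mu_b=\delta_b$ and $\kappa=0$, then \eqref{mainlimit} holds with $\rho=d\mu_2/dx$.
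\end{cor}

The main theorem of \cite{DKRZ} is the pointwise form of this statement for $a_j=a$, $b_j=b$ and fixed $\al$, in Cases I--III of that paper. By \cite[Sections 2.2 and 4.4]{DKRZ}, these are the cases
\begin{equation}\label{generic}
ab\ne\tfrac14,\qquad a(1-t)^2+bt^2\ne t(1-t).
\end{equation}
Corollary \ref{cor} includes the remaining Cases IV--VI.

\subsection{Local statistics}

\begin{thm}\label{sine}
Assume \eqref{hyp}, and let $x>0$ satisfy $\rho(x)>0$. For every $k$, locally uniformly in $(s_1,\dots,s_k)\in\mathbb R^k$,
\[
\det\Big[\frac1{n\rho(x)}K_n\Big(x+\frac{s_i}{n\rho(x)},x+\frac{s_j}{n\rho(x)}\Big)\Big]_{i,j=1}^k
\to\det\Big[\frac{\sin\pi(s_i-s_j)}{\pi(s_i-s_j)}\Big]_{i,j=1}^k .
\]
\end{thm}

The Bessel point process of order $\al$ is the determinantal process on $(0,\infty)$ with kernel $\frac14\int_0^1J_\al(\sqrt{sx})J_\al(\sqrt{sy})\,ds$.

\begin{thm}\label{hard}
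Assume \eqref{hyp} with $\al>-1$ fixed. Then $\gamma=\lim_{x\downarrow0}\pi\sqrt x\,\rho(x)$ exists and is finite.
\begin{enumerate}
\item[(a)] If $\gamma>0$, then for every $k$ the vector $4\gamma^2n^2(x_1,\dots,x_k)$ converges in distribution to the $k$ smallest points of the Bessel point process of order $\al$.
\item[(b)] If $\gamma=0$, then $n^2x_1\to\infty$ in probability.
\end{enumerate}
\end{thm}

We make no claim about local statistics at soft edges or cusps, or about the pointwise density in the range $n^{-2}\ll x\ll1$.

\subsection{About the proofs}

The starting point is that \eqref{model} is a mixture of multiple Laguerre ensembles, for every real $\al>-1$ and all data. This follows from the positivity of the Littlewood--Richardson coefficients (Section \ref{s:mix}). It replaces a matrix model, which is available for integer $\al$ and whose Brownian analogue underlies \cite{Gui}.

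We never compute the mixing weights. In Section \ref{s:lln} we derive a weak law of large numbers from \cite{GH}. In Section \ref{s:sd} we show that \emph{every} ensemble in the mixture is locally close to a sine process, with a density taken from an equicontinuous family. The law of large numbers then identifies this density (Section \ref{s:proof}). The hard edge depends on the individual smallest exponents of the ensemble, and Section \ref{s:hard} controls them by an exact sum rule.

\section{A mixture of multiple Laguerre ensembles}\label{s:mix}

\subsection{Schur expansion}

We use the variables
\[
y_j=\frac{nx_j}{t(1-t)},\qquad r_j=\sqrt{y_j/n},\qquad
A_j=\frac{n(1-t)}t\,a_j,\qquad B_j=\frac{nt}{1-t}\,b_j .
\]
Let $\Delta(y)=\prod_{i<j}(y_j-y_i)$. The letter $m$ denotes a vector of integers $0\le m_1<\dots<m_n$, and we set
\[
\ell_j=m_j+\al+1,\qquad\lambda_j=m_j-j+1,\qquad s_m(y)=\det[y_i^{m_j}]/\Delta(y).
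\]
Thus $s_m$ is the Schur polynomial with parts $\lambda_1\le\dots\le\lambda_n$. Put $\phi(z)=z^{-\al/2}I_\al(2\sqrt z)=\sum_kz^k/(k!\,\Gamma(k+\al+1))$. The Cauchy--Binet formula gives
\begin{equation}\label{FA}
F_A(y):=\frac{\det[\phi(A_iy_j)]}{\Delta(A)\Delta(y)}
=\sum_m\frac{s_m(A)s_m(y)}{\prod_jm_j!\,\Gamma(\ell_j)} .
\end{equation}
This is an entire function of $(A,y)$ with nonnegative Taylor coefficients. By \eqref{model}, the density of $y$ on $\mathcal W_n=\{0<y_1<\dots<y_n\}$ is proportional to
\begin{equation}\label{law}
F_A(y)F_B(y)\,\Delta(y)^2\prod_jy_j^\al e^{-y_j}.
\end{equation}
Formula \eqref{law} covers coinciding points too. For $A=B=0$ it is the Laguerre unitary ensemble (LUE).

\begin{prop}\label{mix}
There is a random vector $m$ such that, given $m$, the vector $y$ has density
\begin{equation}\label{Qm}
N_m^{-1}s_m(y)\Delta(y)^2\prod_jy_j^\al e^{-y_j},\qquad N_m=\Delta(m)\prod_j\Gamma(\ell_j).
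\end{equation}
With $\Phi(z)=\Gamma(z)\prod_j(z-\ell_j)$ and any $c>0$, this conditional law is determinantal with kernel
\begin{equation}\label{Km}
\K_m(y,y')=\sum_{j=1}^n\frac{(y')^{\ell_j-1}}{\Phi'(\ell_j)}\,
\frac1{2\pi i}\int_{c+i\mathbb R}\frac{\Phi(z)y^{-z}}{z-\ell_j}\,dz .
\end{equation}
\end{prop}

\begin{proof}
A product of Schur polynomials is a nonnegative combination of Schur polynomials \cite[I.9]{Mac}. Hence $F_AF_B=\sum_md_ms_m$ with $d_m\ge0$. Andr\'eief's identity gives the normalization $\det[\Gamma(\ell_j+i-1)]=N_m$, and we choose $m$ with probability proportional to $d_mN_m$.

The density \eqref{Qm} is proportional to $\det[y_i^{j-1}e^{-y_i}]\det[y_i^{\ell_j-1}]$. The $j$th integral in \eqref{Km}, divided by $2\pi i\,\Phi'(\ell_j)$, is $e^{-y}$ times a polynomial of degree less than $n$. Its Mellin transform at $\ell_k$ is $\delta_{jk}$. These functions are therefore biorthogonal to the $y^{\ell_k-1}$, which proves \eqref{Km}.
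\end{proof}

The ensembles \eqref{Qm} and their kernels are known from \cite{AvMW,Che,FW}. Their bulk and soft edge limits for equally spaced exponents were found in \cite{Zha}.

\subsection{Comparison}

We write $\preceq$ for stochastic domination in the coordinatewise order. The next lemma is a fixed-time form of the monotone couplings in \cite{CH,Wu}. We give a proof valid for all $\al>-1$.

\begin{lem}\label{mono}
\begin{enumerate}
\item[(a)] Each $\partial_{y_i}\log F_A(y)$ increases with $A$, and the law \eqref{law} increases stochastically with $A$ and $B$.
\item[(b)] Let $y'$ and $y''$ have the law \eqref{law} with $n-k$ points, formed from the $n-k$ smallest, respectively largest, entries of $A$ and $B$. Then $(y_1,\dots,y_{n-k})\preceq y'$ and $y''\preceq(y_{k+1},\dots,y_n)$.
\end{enumerate}
\end{lem}

\begin{proof}
By continuity we may take $A,B\in\mathcal W_n$. By \eqref{FA}, the determinants $D_n(A,y)=\det[\phi(A_iy_j)]$ of all sizes are positive. In a matrix with $n$ rows, fix $n-2$ columns and number four further columns from left to right. Let $[kl]$ be the minor formed by the fixed columns and columns $k,l$. If these minors are nonnegative, the Pl\"ucker relation gives
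\begin{equation}\label{pl}
[13][24]-[14][23]=[12][34]\ge0 .
\end{equation}
Columns at $y_i<\hat y_i<y_j<\hat y_j$ yield $\partial_{y_i}\partial_{y_j}\log D_n\ge0$ for $i\ne j$, and the same holds in $A$. The Desnanot--Jacobi identity, with one extra row next to $A_i$ and one extra column next to $y_j$, yields $\partial_{A_i}\partial_{y_j}\log D_n\ge0$. So $\log D_n$ is supermodular on the convex lattice $\mathcal W_n\times\mathcal W_n$. Holley's inequality \cite{KR} states that two probability densities with $f(u\wedge v)g(u\vee v)\ge f(u)g(v)$ satisfy $f\preceq g$. This proves (a).

For (b) it suffices to take $k=1$. Apply \eqref{pl} to columns at $y_i<\hat y_i<y_n$, followed by the unit vector $e_n$. It shows that $D_n(A,y)/D_{n-1}(A_{<n},y_{<n})$ decreases in $y_1,\dots,y_{n-1}$. So does the indicator of $y_{n-1}<y_n$. Hence $(y_1,\dots,y_{n-1})$ has a decreasing density with respect to the law of $y'$, and Holley's inequality applies. For $y''$, use $e_1$ followed by columns at $y_1<y_i<\hat y_i$.
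\end{proof}

For $0<\eps<1$ and $k=\lceil\eps n\rceil$, put $\tilde A=(0,\dots,0,A_1,\dots,A_{n-k})$ with $k$ zeros, and define $\tilde B$ likewise. Let $\tilde y$ be the corresponding $n$-point system. Lemma \ref{mono} gives
\begin{equation}\label{sandwich}
\tilde y\preceq y,\qquad(y_1,\dots,y_{n-k})\preceq y'\preceq(\tilde y_{k+1},\dots,\tilde y_n).
\end{equation}
We call the data \emph{bounded} if $A_n,B_n=O(n)$. The data of $\tilde y$ and of $y'$ are bounded and satisfy \eqref{hyp}, with limits determined by $\mu_a,\mu_b,\kappa,\eps$.

\section{Law of large numbers}\label{s:lln}

\begin{prop}\label{lln}
The measure $L_n=\frac1n\sum_j\delta_{r_j}$ converges weakly, in probability, to a probability measure $\nu$ that depends only on $\mu_a,\mu_b,\kappa,t$. Moreover $\nu(\{0\})=0$.
\end{prop}

We use two known facts. For an integer $\al\ge0$, let $\mathbf C,\mathbf R$ be $n\times(n+\al)$ matrices with singular values $c_j,r_j$, and put
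\[
\mathcal I(c,r)=\iint e^{2n\Re\Tr(\mathbf C^*U\mathbf RV^*)}\,dU\,dV
\]
with Haar unitary $U,V$. The first fact is the Berezin--Karpelevich formula (see \cite[Section 1]{GH}):
\begin{equation}\label{BK}
F_A(y)/F_A(0)=\mathcal I(c,r),\qquad c_j=\sqrt{A_j/n}.
\end{equation}
The second is a special case of \cite[Theorem 1.1]{GH}. Suppose that $\al/n\to\kappa$, that the $c_j,r_j$ are uniformly bounded, and that their empirical measures converge to measures with bounded densities and compact supports in $(0,\infty)$. Then $n^{-2}\log\mathcal I(c,r)$ has a limit that depends only on $\kappa$ and these two measures.

\begin{proof}[Proof of Proposition \ref{lln}]
In Steps 1--3 the data are bounded and $A_1=B_1=0$.

\emph{Step 1: the interaction.} Put $\hat F_A=F_A/F_A(0)$ and $\Psi_n(r)=n^{-2}\log(\hat F_A(y)\hat F_B(y))$. For integer $\al$,
\begin{equation}\label{lip}
|\log\mathcal I(c,r)-\log\mathcal I(c',r')|\le2n\big(\|c\|_\infty\|r-r'\|_1+\|c-c'\|_\infty\|r'\|_1\big).
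\end{equation}
Replace $c_j$ by $c_j+\eps(1+j/n)$ and $r_j$ by $\min(r_j,1/\eps)+\eps(1+j/n)$, apply \cite{GH}, and let $\eps\to0$. We obtain a function $\Psi$, Lipschitz for the Wasserstein distance $W_1$ and depending only on $\mu_a,\mu_b,\kappa,t$, such that
\begin{equation}\label{Psi}
\Psi_n(r)\to\Psi(\sigma)\ \text{ whenever }W_1(L_n,\sigma)\to0,\qquad
0\le\Psi_n\le C+C\!\int r\,dL_n .
\end{equation}
For real $\al$ put $\al'=\lceil\al\rceil+1$. Since $A_1=0$, only terms with $m_1=0$ occur in \eqref{FA}. The ratio of the coefficients of $\hat F_A$ for the parameters $\al$ and $\al'$ is
\[
\prod_{j\ge2}\ \prod_{i=j}^{m_j}\frac{i+\al'}{i+\al}.
\]
It lies between $1$ and $\prod_j(m_j+1)^2\le n^{2n}e^{2\sum\lambda_j/n}$. Therefore
\[
\hat F_A^{\al'}(y)\le\hat F_A^\al(y)\le n^{2n}\hat F_A^{\al'}(e^{2/n}y).
\]
By \eqref{lip}, the relations \eqref{Psi} hold for $\al$, with the same $\Psi$ as for $\al'$.

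\emph{Step 2: large deviations.} Under the LUE, $L_n$ satisfies a large deviation principle of speed $n^2$. Up to a constant, its good rate function is
\[
J_0(\sigma)=-\iint\log|r^2-r'^2|\,d\sigma(r)d\sigma(r')+\int(r^2-2\kappa\log r)\,d\sigma(r).
\]
For $\al\ge0$ this is \cite[Theorem 5.5.1]{HP}. It extends to $\al>-1$, because adding an independent rank one Wishart matrix to a matrix with density proportional to $(\det X)^\al e^{-\Tr X}$ raises $\al$ by one, and the eigenvalues interlace.

Under the LUE we also have $\E\exp(\frac{n^2}2\int r^2dL_n)=2^{n(n+\al)}$. This gives exponential tightness in $W_1$, so the principle holds in that topology. It also gives the tail condition in Varadhan's lemma. By \eqref{Psi}, under \eqref{law} the measure $L_n$ thus satisfies a large deviation principle with good rate function $J-\min J$, where
\begin{equation}\label{J}
J=J_0-\Psi .
\end{equation}

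\emph{Step 3: uniqueness of the minimizer.} Since $J$ is the same for $\al$ and $\al'$, we may assume $\al\ge1$. The function $2n\sqrt{cr}\,e^{-n(c^2+r^2)}I_\al(2ncr)$ is the transition density, at time $1/(2n)$, of Brownian motion killed at $0$ and at the convex rate $(\al^2-\frac14)/(2r^2)$. By the Karlin--McGregor and Feynman--Kac formulas, for $c\in\mathcal W_n$,
\[
\det\big[\sqrt{c_ir_j}\,I_\al(2nc_ir_j)\big]=\text{const}\cdot e^{2n\sum c_jr_j}\,G(r).
\]
Here $G(r)$ is the probability that independent Brownian bridges from $c_j$ to $r_j$ survive and stay ordered. The bridges are affine in $r$, so $G$ is log-concave by Pr\'ekopa's theorem. The density of $r$ is therefore $e^{-n|r|^2}$ times a log-concave function. This property passes to the limit of coinciding data.

Gaussian concentration for such densities \cite{Led} gives $\mathbb P(|r-\E r|\ge1+u)\le e^{-nu^2}$. Hence, outside an event of probability $e^{-\eps^2n^2/2}$, the measure $L_n$ is within $W_1$-distance $\eps$ of a deterministic measure. On the other hand, every neighborhood of a minimizer of $J$ has probability $e^{-o(n^2)}$. So $J$ has only one minimizer $\nu$. By Step 2, $L_n\to\nu$ for the original $\al$ as well.

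\emph{Step 4: general data.} Steps 1--3 apply to $\tilde y$. Let $G_\eps$ be the distribution function of its limit. At continuity points of $G_\eps$, \eqref{sandwich} gives
\[
G_\eps(r)-\eps-o(1)\le L_n([0,r])\le G_\eps(r)+o(1)
\]
in probability. Hence $|G_\eps-G_{\eps'}|\le\max(\eps,\eps')$. The uniform limit of the $G_\eps$ is the distribution function of the required $\nu$. Finally, $y$ dominates the LUE, whose Marchenko--Pastur limit has no atom at $0$.
\end{proof}

\section{Steepest descent analysis for $\K_m$}\label{s:sd}

In this section $m$ and $\al>-1$ are arbitrary, and no constant depends on them. The contours are modeled on those used for the deformed Gaussian unitary ensemble \cite{Joh,Shc}.

\subsection{A conformal map}

Put $p_j=\ell_j+1$ and
\begin{equation}\label{H}
H(z)=z\prod_j\frac{z-\ell_j}{z-p_j}=z+z\sum_j\frac{\tau_j}{z-p_j}=z+n+\sum_j\frac{\tau_jp_j}{z-p_j}.
\end{equation}
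Here $\sum\tau_j=n$, and $\tau_j=\Delta(m+e_j)/\Delta(m)\ge0$ because the $m_j$ are distinct integers. Terms with $\tau_j=0$ are omitted below. We have
\begin{equation}\label{ST}
H(z)=z(1-S(z))+|z|^2T(z),\qquad
S(z)=\sum_j\frac{\tau_jp_j}{|z-p_j|^2},\quad T(z)=\sum_j\frac{\tau_j}{|z-p_j|^2}.
\end{equation}

Let $v(u)=\inf\{h\ge0:S(u+ih)\le1\}$. Biane \cite{Bia} proved the following for any function of the last form in \eqref{H}. The function $v$ is continuous, and $H$ maps $\{u+ih:h>v(u)\}$ conformally onto the upper half plane and extends to a homeomorphism of the closures. Let $\zeta$ be the inverse map. On the graph of $v$ we have $S\le1$, with equality where $v>0$. Since $S(0)=1-\prod\ell_j/p_j<1$, the function $v$ has compact support in $(0,\infty)$, and $\zeta(0)=0$.

Fix $\delta>0$. For $y\ge\delta n$ we write
\[
R=\sqrt{ny},\qquad z_0=\zeta(y)=u_0+iv_0,\qquad
W(z)=\sum_j\frac{\tau_jp_j}{|z-p_j|^2|z_0-p_j|^2}.
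\]
The constants $c,C>0$ depend only on $\delta$, and on $D$ where it appears. Note that $cn\le R\le Cy$ and $R/y=n/R$.

\begin{lem}\label{geo}
\begin{enumerate}
\item[(a)] For $0\le y_1\le y_2$ we have $|\zeta(y_1)-y_1|\le\sqrt{ny_1}$ and $\Re(\zeta(y_2)-\zeta(y_1))\ge(y_2-y_1)/2$. In particular $v_0\le R$, $y/2\le u_0\le|z_0|\le Cy$, and $v(u)\le\sqrt{2nu}$ for $u\ge0$.
\item[(b)] If $S(z_0)>1/2$ and $|z-z_0|\le DR$, then $W(z)\ge c/R^2$.
\item[(c)] If $y_1\ge0$, $|y_1-y|\le DR$ and $z_1=\zeta(y_1)$, then
\[
R^2|y_1-y|\ge c|z_1-z_0|\,|z_1-\bar z_0|^2\ge c|z_1-z_0|^3 .
\]
\item[(d)] The graph of $v$ over a compact interval $I$ has length at most $C(|I|+\osc_Iv)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $z_k=\zeta(y_k)$. Real parts in \eqref{ST} give $|z_1|^2T(z_1)\le y_1$. By \eqref{H} and Cauchy--Schwarz, $|y_1-z_1|^2\le n|z_1|^2T(z_1)\le ny_1$. Next,
\begin{equation}\label{q}
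q:=\frac{y_2-y_1}{z_2-z_1}=1-\sum_j\frac{\tau_jp_j}{(z_1-p_j)(z_2-p_j)}
\end{equation}
satisfies $|1-q|^2\le S(z_1)S(z_2)\le1$. Hence $\Re(1/q)\ge1/2$.

(b) The terms with $|z_0-p_j|>C_1R$ contribute at most $n|z_0|/(C_1R)^2+n/(C_1R)$ to $S(z_0)$. This is less than $1/4$ for large $C_1$. The remaining terms contribute at least $1/4$, and they satisfy $|z-p_j|\le(C_1+D)R$.

(c) By (a), $|z_1-z_0|\le|z_1-\bar z_0|\le CR$. For the pair $y,y_1$, the quotient \eqref{q} has real part
\[
1-\tfrac12\big(S(z_0)+S(z_1)\big)+\tfrac12|z_1-\bar z_0|^2W(z_1).
\]
This is at least $1/4$ if $S(z_0)\le1/2$, and otherwise (b) applies. In both cases it is at least $c|z_1-\bar z_0|^2/R^2$.

(d) The set $\{v>0\}$ is a finite union of intervals, on which $v$ is smooth. Put $d_j=(u-p_j)^2+v(u)^2$. Then $d_j''=2(1+v'^2+vv'')$ does not depend on $j$. Differentiating $\sum\tau_jp_j/d_j=1$ twice shows that $d_j''\ge0$. With $v_*=\min_Iv$, it follows that
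\[
\big((v-v_*)\arctan v'\big)'\ge v'\arctan v'-1\qquad\text{on }I\cap\{v>0\}.
\]
We integrate this inequality. The boundary terms at zeros of $v$ vanish, so $\int_Iv'\arctan v'\le|I|+\pi\osc_Iv$. This implies (d).
\end{proof}

\subsection{The phase function}

For $\Re z\ge0$ define
\[
\varphi(z)=\Re(z\log z-z-z\log y)+\sum_j\int_{\ell_j}^{\ell_j+1}\log|z-s|\,ds .
\]
Then $\varphi(\bar z)=\varphi(z)$. For $\Im z>0$, $\varphi$ is the real part of a primitive of $\log(H/y)$. The logarithm is the principal one: its imaginary part is $\arg z$ minus the angle under which the non-overlapping intervals $[\ell_j,\ell_j+1]$ are seen from $z$, and so lies in $(-\pi,\pi)$.

\begin{lem}\label{phase}
On the line $L=u_0+i\mathbb R$ we have $\varphi\le\varphi(z_0)$ and
\begin{equation}\label{vert}
\int_Le^{\varphi(z)-\varphi(z_0)}|dz|\le CRn^{-1/4}.
\end{equation}
For $u\ge0$ we have
\begin{equation}\label{hor}
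\varphi(u+iv(u))-\varphi(z_0)\ge cn\big(|u-u_0|/R-C\big)_+ .
\end{equation}
\end{lem}

\begin{proof}
Let $z=u_0+ih$ with $h>0$. Then $\partial_h\varphi=-\arg H(z)$. By \eqref{ST}, $\arg H(z)$ has the sign of $1-S(z)$, which is the sign of $h-v_0$. So $\varphi\le\varphi(z_0)$ on $L$.

We have $S(z_0)-S(z)=(h^2-v_0^2)W(z)$, and $S(z_0)=1$ unless $v_0=0$. Hence
\[
|1-S(z)|\ge c|h^2-v_0^2|/R^2\qquad(h\le2R).
\]
Indeed, this is clear if $S(z_0)\le1/2$, and follows from Lemma \ref{geo}(b) otherwise. By monotonicity, $1-S(z)\ge c$ for $h\ge2R$. Also $|z|^2T(z)\le Cy$ for $h\ge v_0/2$: use $T(z)\le4T(z_0)$ if $h\le2R$, and $T(z)\le n/h^2$ if $h\ge2R$. Consequently, for $h\ge v_0/2$,
\[
|\arg H(z)|\ge\frac{h|1-S(z)|}{|z||1-S(z)|+Cy}
\ge c\,\frac h{|z|}\min(1,|1-S(z)|)
\ge c\,\frac nR\min\Big(1,\frac{|h-v_0|^3}{R^3}\Big).
\]
Integration gives $\varphi(z)-\varphi(z_0)\le-cn\min(\eta,\eta^4)$ with $\eta=|h-v_0|/R$. By monotonicity this also holds for $h<v_0/2$, with a smaller $c$. This proves \eqref{vert}.

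Put $X(u)=H(u+iv(u))$. This function is real and increasing, and
\[
\frac d{du}\varphi(u+iv(u))=\log\frac{X(u)}y .
\]
The derivative has the sign of $u-u_0$. By Lemma \ref{geo}(a), $|X(u)-y|\le R$ implies $|u-u_0|\le CR$. For all other $u$ the derivative has modulus at least $cR/y=cn/R$. This proves \eqref{hor}.
\end{proof}

\subsection{Uniform approximation by the sine kernel}

\begin{prop}\label{local}
For $n\ge n_0(\delta)$, $y\ge\delta n$ and real $\xi,\eta$ with $|\xi|,|\eta|\le1/\delta$,
\[
\left|e^{(\xi-\eta)(u_0-1/2)/R}\,\frac{ye^{\eta/R}}R\,\K_m\big(ye^{\xi/R},ye^{\eta/R}\big)
-\frac{\sin(v_0(\xi-\eta)/R)}{\pi(\xi-\eta)}\right|\le Cn^{-1/12}.
\]
\end{prop}

\begin{proof}
Let $\Sigma$ be the positively oriented boundary of $\{u+ih:u>0,\ |h|<v(u)+1\}$. In \eqref{Km} replace $z$ by $z-\frac12$, integrate over $L$, and write the sum over $j$ as an integral over $\Sigma$. The pole at $w=z$ contributes when $z$ lies inside $\Sigma$. We find that $R$ times the first term in the proposition equals
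\begin{equation}\label{double}
\frac{R\sin((v_0+1)(\xi-\eta)/R)}{\pi(\xi-\eta)}
+\frac1{(2\pi i)^2}\int_L\int_\Sigma
\frac{\Phi(z-\frac12)y^{-z}}{\Phi(w-\frac12)y^{-w}}\,
\frac{e^{(\eta(w-u_0)-\xi(z-u_0))/R}}{z-w}\,dw\,dz .
\end{equation}
Replacing $v_0+1$ by $v_0$ costs at most $1/\pi$. It remains to bound the double integral by $CRn^{-1/12}$.

By Stirling's formula, $|\Gamma(z+\frac12)|$ is comparable to $|e^{z\log z-z}|$ on $\Re z\ge0$. The function $\log|w|-\int_{-1/2}^{1/2}\log|w-s|\,ds$ is bounded above, and is $O(|w|^{-2})$ for $|w|\ge\frac12$. Since the $\ell_j$ are positive and at least $1$ apart,
\[
|(z-\tfrac12)\Phi(z-\tfrac12)y^{-z}|\le Ce^{\varphi(z)}\ \text{ on }L,\qquad
|(w-\tfrac12)\Phi(w-\tfrac12)y^{-w}|\ge ce^{\varphi(w)}\ \text{ on }\Sigma .
\]
Let $w\in\Sigma$, $u=\Re w$ and $d=|u-u_0|$. Then $\varphi(w)\ge\varphi(u+iv(u))-\pi$, because $|\partial_h\varphi|\le\pi$. By Lemma \ref{geo}(a), $|w-\frac12|/|z-\frac12|\le C(1+d/R)$. By \eqref{hor}, for large $n$ the double integral is therefore at most
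\[
C\int_\Sigma e^{-d/R}\int_L\frac{e^{\varphi(z)-\varphi(z_0)}}{|z-w|}\,|dz|\,|dw|
\le C\int_\Sigma e^{-d/R}\log\Big(1+\frac{d_0}d\Big)|dw|,\qquad d_0=CRn^{-1/4}.
\]
In the last step we used that the numerator is at most $1$ and has integral at most $d_0$.

By Lemma \ref{geo}(a),(c),(d), the part of $\Sigma$ with $|u-u_0|\le d$ has length at most $CR^{2/3}d^{1/3}$ if $d\le R$, and at most $Cd$ if $d\ge R$. Summing over dyadic values of $d$ gives the bound $CR^{2/3}d_0^{1/3}\le CRn^{-1/12}$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{sine} and Corollary \ref{cor}}\label{s:proof}

\paragraph{Proof of Theorem \ref{main}.}
Put
\[
g_m(r)=\frac2\pi\,\frac{\Im\zeta(nr^2)}{nr},\qquad r>0 .
\]
Fix $\delta>0$. By Lemma \ref{geo}(a),(c), we have $0\le g_m\le2/\pi$, and $|g_m(r)-g_m(r')|\le C|r-r'|^{1/3}$ on $[\delta,\infty)$. By Proposition \ref{local} with $\xi=\eta=0$, the measure $\E[L_n\mid m]$ has density $g_m+O(n^{-1/12})$ there.

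For $h>0$ let $\chi_h$ be a Lipschitz probability density supported on $[0,h]$, and put $\nu_h(r)=\int\chi_h(r'-r)\,d\nu(r')$. With $d_{BL}$ the bounded Lipschitz distance, we obtain
\[
\sup_{r\ge\delta}|g_m(r)-\nu_h(r)|\le Ch^{1/3}+Cn^{-1/12}+C_h\,\E[d_{BL}(L_n,\nu)\mid m].
\]
The expectation of the last term tends to $0$ by Proposition \ref{lln}. Hence the $\nu_h$ are uniformly Cauchy on $[\delta,\infty)$ as $h\to0$. Their limit $g$ is the density of $\nu$, because $\nu(\{0\})=0$. Moreover
\begin{equation}\label{gconv}
\E\sup_{r\ge\delta}|g_m(r)-g(r)|\to0 .
\end{equation}
Averaging over $m$ and substituting $x=t(1-t)r^2$ gives \eqref{mainlimit} with
\begin{equation}\label{rho}
\rho(x)=\frac{g(r)}{2\sqrt{t(1-t)x}} .
\end{equation}
The upper bound and the H\"older continuity are inherited from $g_m$. Convergence in $L^1$ follows from Scheff\'e's lemma.

For analyticity, choose a deterministic sequence of vectors $m$ with $g_m\to g$. Along a subsequence, $H(nz)/n$ converges locally uniformly in the upper half plane to an analytic function $H_\infty$, and $\zeta(nr^2)/n$ converges locally uniformly to a continuous function $z(r)$. Where $g(r)>0$ we have $\Im z(r)>0$ and $H_\infty(z(r))=r^2$. Letting $y_1\to y$ in Lemma \ref{geo}(c) shows that $H_\infty'(z(r))\ne0$. So $z(r)$, and with it $g$, is real analytic there. \qed

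\paragraph{Proof of Theorem \ref{sine}.}
Correlation functions are linear in the law. The determinant in the theorem is thus the expectation of the corresponding determinant formed from $\K_m$. Apply Proposition \ref{local} with $y=nr^2$ and
\[
\xi_i=R\log\Big(1+\frac{s_i}{n\rho(x)x}\Big)=\frac{2s_i}{g(r)}+O(1/n).
\]
The conjugating factors cancel in the determinant. The ratio $v_0/R=\pi g_m(r)/2$ is bounded and tends to $\pi g(r)/2$ in probability. Bounded convergence finishes the proof. \qed

\paragraph{Proof of Corollary \ref{cor}.}
Under \eqref{generic}, \cite[Theorem 2.3]{DKRZ} identifies $\rho$ with $d\mu_2/dx$. The triple $(\theta a,\theta b,t)$ satisfies \eqref{generic} for all but at most two $\theta>0$. It therefore suffices to show that both measures are weakly continuous as $\theta\uparrow1$. For $\rho\,dx$ this follows by a diagonal argument, since Theorem \ref{main} holds for every sequence of data satisfying \eqref{hyp}.

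The dilation $x\mapsto\theta x$ maps the admissible measures for $(\theta a,\theta b)$ onto those for $(a,b)$. It turns the functional into
\[
E+\eps\int x\,d\nu_2+\text{const},\qquad\eps=\frac{\theta^{-1}-1}{t(1-t)}>0 .
\]
Let $\mu^\theta$ be the dilated minimizer and $\mu=(\mu_1,\mu_2,\mu_3)$. The quadratic part of \eqref{energy} is $\frac12I(\nu_2)+\frac14I(\nu_2-2\nu_1)+\frac14I(\nu_2-2\nu_3)$. By convexity and the minimality of $\mu$ and $\mu^\theta$,
\[
\tfrac12I(\mu_2^\theta-\mu_2)\le E(\mu^\theta)-E(\mu)\le\eps\int x\,d\mu_2\to0 .
\]
Hence $\mu_2^\theta\to\mu_2$ weakly. \qed

\section{Proof of Theorem \ref{hard}}\label{s:hard}

From now on $\al$ is fixed, so $\kappa=0$.

\subsection{The density at the origin}

\begin{lem}\label{holder}
There is an absolute constant $C$ such that $|g(r)-g(r')|\le C|r-r'|^{1/3}$ for all $r,r'>0$.
\end{lem}

\begin{proof}
By Step 4 of Section \ref{s:lln} we may assume that the data are bounded. Since $g$ does not depend on $\al$, we may take $\al=0$. Then $y$ consists of the squared singular values of a complex $n\times n$ matrix $\mathbf Y$ with density proportional to $e^{-\Tr\mathbf Y^*\mathbf Y}F_AF_B$. By \eqref{BK}, $F_AF_B$ is proportional to the Haar average of $e^{2\Re\Tr\mathbf X^*\mathbf Y}$ over $\mathbf X=U\sqrt A\,V+U'\sqrt B\,V'$. Completing the square gives $\mathbf Y=\mathbf X+\mathbf G$, where $\mathbf X$ now has a tilted law and $\mathbf G$ is an independent Ginibre matrix.

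By conditioning, there are deterministic matrices $\mathbf X_n$ of norm $O(\sqrt n)$ for which the singular value distribution of $(\mathbf X_n+\mathbf G)/\sqrt n$ tends to $\nu$ in probability. Along a subsequence, that of $\mathbf X_n/\sqrt n$ converges too. For square matrices, the symmetrized limit of the sum is the free convolution of the symmetrized limits \cite{BG}. Thus $g(|r|)/2$ is the density of a free convolution with the standard semicircle law. Such densities are H\"older continuous with exponent $1/3$ and an absolute constant \cite{Bia}.
\end{proof}

Put $\gamma_0=\pi g(0+)/2$. By \eqref{rho}, $\gamma$ exists and equals $\gamma_0/\sqrt{t(1-t)}$. Hence $\gamma^2n^2x_j=\gamma_0^2ny_j$. We also have
\begin{equation}\label{f}
f(\eps):=\int_0^\infty\frac{\eps\,g(r)}{\eps+r^2}\,dr=(\gamma_0+o(1))\sqrt\eps\qquad(\eps\to0).
\end{equation}

\subsection{The smallest exponents}\label{ss:exp}

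In this subsection we assume that $\gamma_0>0$ and that $A_n,B_n\le M:=M_0n$. Constants may depend on $\al,\gamma_0,M_0$. Define
\begin{equation}\label{Pi}
\Pi=\frac{\al\ell_1}{\ell_1-1}\prod_{j\ge2}\frac{\ell_j}{\ell_j-1},
\end{equation}
where the first factor is read as $\al+1$ if $m_1=0$. For the LUE, $m_j=j-1$ and $\Pi=n+\al$.

\begin{prop}\label{packed}
We have $\Pi/n\to\gamma_0^2$ in probability, and $\mathbb P(m_k=k-1)\to1$ for every fixed $k$.
\end{prop}

We shall bound $\E\Pi$ from below and $\Pi$ from above. The two bounds leave no room for a gap among the first exponents.

Let $F_*=F_{(M,\dots,M)}$, and put $\beta_i=\partial_i\log F_*$ and $\tilde\beta_i=\partial_i\log(F_AF_B)$, where $\partial_i=\partial/\partial y_i$. By Lemma \ref{mono}(a), $0\le\tilde\beta_i\le2\beta_i$. The function $F_*$ is a multiple of the hypergeometric function ${}_0F_1(n+\al;My)$ of Hermitian matrix argument. It therefore satisfies Muirhead's system \cite{Chi,Kan}:
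\begin{equation}\label{muir}
\frac{y_i\partial_i^2F_*}{F_*}+(\al+1)\beta_i+\sum_{j\ne i}\frac{y_i\beta_i-y_j\beta_j}{y_i-y_j}=M,\qquad i=1,\dots,n.
\end{equation}
The first two terms add up to $\partial_i(y_i\beta_i)+y_i\beta_i^2+\al\beta_i$. We also use
\begin{equation}\label{ds}
\sum_i\partial_is_m=\sum_jm_js_{m-e_j},
\end{equation}
which holds because $\sum_i\partial_i\Delta=0$. Terms with a repeated index are zero.

\begin{lem}\label{beta}
We have $y_i\beta_i^2\le Cn$ and $|\sum_i\beta_i-M|\le Cn\,\omega(y)$, where $0\le\omega\le1$ and $\E\omega\to0$.
\end{lem}

\begin{proof}
The Taylor coefficients of $F_*$ are nonnegative, so $\log F_*$ is a symmetric convex function of $(\log y_i)$. Hence $\partial_i(y_i\beta_i)\ge0$, and every term in \eqref{muir} is nonnegative. This gives $\beta_i\le Cn$, and then $y_i\beta_i^2\le M-\al\beta_i\le Cn$.

By \eqref{FA}, $F_*=\sum c_ms_m$ with $c_m$ proportional to $\Delta(m)\prod_jM^{m_j}/(m_j!\,\Gamma(\ell_j))$. For fixed $y$, let $\E^*$ be the average over $m$ with weights $c_ms_m(y)/F_*(y)$. We have $(m_j+1)c_{m+e_j}=Mc_m\tau_j/\ell_j$. So \eqref{ds}, and \eqref{H} at $z=1$, give
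\[
\sum_i\beta_i=M\,\E^*\sum_j\frac{\tau_j}{\ell_j}=M-M\,\E^*\prod_j\Big(1-\frac1{\ell_j}\Big).
\]
The product has modulus at most $C\exp(-\sum1/\ell_j)\le C\min(1,(\sum1/\ell_j)^{-1})$.

Let $k\le n/2$. Each monomial of $s_m$ has degree at least $\lambda_1+\dots+\lambda_{2k}\ge k\lambda_k$ in $y_1,\dots,y_{2k}$. Therefore $k\,\E^*\lambda_k\le\sum_{i\le2k}y_i\beta_i\le Ck\sqrt{ny_{2k}}$, and so $\E^*\ell_k\le C(k+nr_{2k})$. By concavity of the harmonic mean, we may take
\[
\omega=\min\Big\{1,\Big(\sum_{k\le n/2}\frac1{k+nr_{2k}}\Big)^{-1}\Big\}.
\]
Since $g(0+)>0$, for each $\eps>0$ we have $nr_{2k}\le Ck$ for all $\eps n\le k\le cn$, with probability tending to $1$. Hence $\E\omega\to0$.
\end{proof}

\begin{lem}\label{lower}
We have $\E\sum_i(1-\tilde\beta_i)=\E\Pi-\al$, and $\liminf\E\Pi/n\ge\gamma_0^2$.
\end{lem}

\begin{proof}
Put $\tau_j^-=\Delta(m-e_j)/\Delta(m)$. By \eqref{ds} and \eqref{Qm},
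\[
\E\sum_i\tilde\beta_i=\E\sum_{j:m_j\ge1}m_j\frac{N_{m-e_j}}{N_m}=\E\sum_{j:m_j\ge1}\frac{m_j\tau_j^-}{m_j+\al}.
\]
Consider the identity $\prod_j\frac{z-\ell_j}{z-\ell_j+1}=1-\sum_j\frac{\tau_j^-}{z-\ell_j+1}$ at $z=0$ and as $z\to\infty$. It shows that the last sum equals $n+\al-\Pi$ if $\al\ne0$, and by continuity also if $\al=0$. This is the first claim.

Let $w_i$ be smooth functions with $w_i/y_i$ and $\partial_iw_i$ bounded. Integration by parts in \eqref{law} gives
\begin{equation}\label{ibp}
\E\Big[\sum_i\partial_iw_i+\sum_{i\ne j}\frac{w_i-w_j}{y_i-y_j}+\sum_iw_i\Big(\frac\al{y_i}-1+\tilde\beta_i\Big)\Big]=0 .
\end{equation}
For $s>0$ put $\psi_i=s/(s+y_i)$, $Z=\sum\psi_i$ and $Y=\sum\psi_i\beta_i$. The choice $w_i=1-\psi_i$ gives
\begin{equation}\label{loop1}
\frac1s\,\E[Z^2+\al Z]=\E\sum_i(1-\psi_i)(1-\tilde\beta_i)\le\E\Pi-\al+2\E Y .
\end{equation}
Next choose $w_i=\psi_iy_i\beta_i$. Then
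\[
\frac{w_i-w_j}{y_i-y_j}=\psi_i\,\frac{y_i\beta_i-y_j\beta_j}{y_i-y_j}-\psi_i(1-\psi_j)\beta_j,
\qquad\partial_iw_i=\psi_i\,\partial_i(y_i\beta_i)-\psi_i(1-\psi_i)\beta_i .
\]
Inserting these and \eqref{muir} into \eqref{ibp}, we obtain
\[
\E\Big[Z\Big(M-\sum_j\beta_j+Y\Big)\Big]=\E\sum_i\psi_iy_i\beta_i(1+\beta_i-\tilde\beta_i).
\]
Now use $Z\le n$, $\psi_iy_i\le s$, $\tilde\beta_i\ge0$ and Lemma \ref{beta}. The result is
\begin{equation}\label{loop2}
\E[ZY]\le o(n^2)+Cns+C\sqrt{ns}\ \E\sum_i\frac{\sqrt{sy_i}}{s+y_i}\,\beta_i .
\end{equation}

Fix a small $\eps>0$. We have $\int_0^\infty\frac{\sqrt{sy}}{s+y}\frac{ds}s=\pi$ and $\sum\beta_i\le Cn$. So there is $s=s_n\in[\eps^2n,\eps n]$ for which the last expectation in \eqref{loop2} is at most $Cn/\log(1/\eps)$. By Proposition \ref{lln}, $Z/n-f(s/n)\to0$ in probability. By \eqref{f}, $Z\ge\frac12\gamma_0\sqrt{ns}$ with probability tending to $1$. As $0\le Y\le Cn$, \eqref{loop2} yields
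\[
\limsup_{n\to\infty}\frac{\E Y}n\le C\sqrt\eps+\frac C{\log(1/\eps)} .
\]
Divide \eqref{loop1} by $n$. The left side becomes $f(s/n)^2/(s/n)+o(1)$. Let $n\to\infty$ and then $\eps\to0$, and use \eqref{f}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{packed}]
Let $\theta_j$ be the $j$th factor in \eqref{Pi} divided by its value at $m_j=j-1$. Then $\Theta:=\prod\theta_j=\Pi/(n+\al)$. We have $\theta_j\le1$ for all $j$, and $\theta_j>0$ for $j\ge2$. If $m_j\ne j-1$, then $\theta_j\le1-c_j$, where $c_j>0$ depends only on $j$ and $\al$.

By reflection, $1-\zeta(z)/z$ is analytic outside a compact subset of $(0,\infty)$ and vanishes at infinity. Put $b=-\zeta(-\eps n)$. Cauchy's formula and \eqref{gconv} give
\[
\frac bn=\eps+\int_0^\infty\frac{\eps\,g_m(r)}{\eps+r^2}\,dr\to\eps+f(\eps)\quad\text{in probability}.
\]
Fix $k\ge1$. For $\lambda\ge0$, the function $(1+\frac1{u+\lambda})/(1+\frac1u)$ increases in $u>0$. So $H(-b)=-\eps n$ implies
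\[
\frac b{\eps n}=\prod_j\Big(1+\frac1{b+\ell_j}\Big)
\ge\prod_{j>k}\theta_j\Big(1+\frac1{b+\al+j}\Big)
\ge\frac n{b+\al+k+1}\prod_{j>k}\theta_j .
\]
Let $n\to\infty$ and then $\eps\to0$. By \eqref{f},
\begin{equation}\label{upper}
\Big(\prod_{j>k}\theta_j-\gamma_0^2\Big)_+\to0\quad\text{in probability}.
\end{equation}
Since $\Theta\le\prod_{j>1}\theta_j\le1$, we get $\E(\Theta-\gamma_0^2)_+\to0$. With Lemma \ref{lower}, this gives $\E|\Theta-\gamma_0^2|\to0$. When $\Theta>0$ we have $\Theta\le\theta_k\prod_{j>k}\theta_j$. So \eqref{upper} forces $\theta_k\to1$ in probability, which means that $\mathbb P(m_k=k-1)\to1$.
\end{proof}

\subsection{Convergence to the Bessel process}

\begin{lem}\label{bessel}
Take a deterministic sequence of vectors $m$ such that, for each $k$, $m_k=k-1$ for all large $n$. Under \eqref{Qm}, the points $4\Pi y_j$ converge in distribution, as a point process on $[0,\infty)$, to the Bessel point process of order $\al$.
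\end{lem}

\begin{proof}
Put
\[
P(z)=\Pi^z\prod_j(1-z/\ell_j)=e^{\vartheta z}\prod_j(1-z/\ell_j)e^{z/\ell_j},\qquad
\vartheta=\log\Pi-\sum_j1/\ell_j .
\]
Since $\ell_j\ge\al+j$, the number $\vartheta$ converges and $P$ converges locally uniformly. The limits do not depend on the sequence. Summing the residues of the gamma function in \eqref{Km} gives
\begin{equation}\label{series}
\frac{(y')^{-\al}}\Pi\,\K_m\Big(\frac y\Pi,\frac{y'}\Pi\Big)
=-\sum_{j=1}^n\sum_{k\ge0}\frac{(-y)^kP(-k)}{k!}\,\frac{(y')^{m_j}}{(k+\ell_j)\Gamma(\ell_j)P'(\ell_j)} .
\end{equation}

Clearly $|P(-k)|\le C^k$. We also have $|P'(\ell_j)|\ge ce^{-C\ell_j}$. To see this, note that the factor $|1-\ell_j/\ell_i|e^{\ell_j/\ell_i}$ is at least $e^{-\ell_j^2/\ell_i^2}$ if $\ell_i>2\ell_j$. For the other $i\ne j$ it is at least $|\ell_i-\ell_j|/(2\ell_j)$, and the integers $|\ell_i-\ell_j|\le\ell_j$ take each value at most twice.

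By dominated convergence, \eqref{series} converges locally uniformly on $[0,\infty)^2$ to a limit that does not depend on the sequence. By Hadamard's inequality, the Fredholm determinants on bounded intervals converge, and hence so do the point processes. One admissible sequence is $m_j=j-1$. This is the LUE, whose hard edge limit is the Bessel process \cite{For}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
For bounded data with $\gamma_0>0$, combine Proposition \ref{packed} and Lemma \ref{bessel}.

For general data we use the systems $\tilde y$ and $y'$ of \eqref{sandwich}, which have bounded data. Let $\tilde\gamma_\eps$ and $\gamma'_\eps$ be their values of $\gamma_0$. By \eqref{sandwich}, their limit measures tend weakly to $\nu$ as $\eps\to0$. By Lemma \ref{holder}, both $\tilde\gamma_\eps$ and $\gamma_\eps'$ then tend to $\gamma_0$. If $\gamma_0>0$, the bounded case applies to both systems for small $\eps$. Letting $\eps\to0$ in \eqref{sandwich} gives (a).

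Suppose that $\gamma_0=0$. By Lemma \ref{mono}(b), the $\lceil\eps n\rceil$ smallest points of $\tilde y$ are dominated by an LUE of that size, so $\tilde\gamma_\eps>0$. Hence $4\tilde\gamma_\eps^2n\tilde y_1$ converges to the smallest Bessel point, which is almost surely positive. Since $\tilde y_1\preceq y_1$ and $\tilde\gamma_\eps\to0$, we obtain (b).
\end{proof}

\begin{remark}
Let $a_j=a$, $b_j=b$ and $\gamma>0$. Then Lemma \ref{beta} applies to $F_A$ and $F_B$ separately. With Lemma \ref{lower} and $\E\Pi/n\to\gamma_0^2$, it gives
\[
\gamma^2=\frac1{t(1-t)}-\frac a{t^2}-\frac b{(1-t)^2}.
\]
The right side vanishes exactly at the critical times found in \cite{DKRZ}.
\end{remark}

\end{document}
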